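# Exact multiplicity and critical velocity of steady flows of the nonlinear Schrödinger equation with a localized Wadati potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steady flows of the defocusing nonlinear Schrödinger equation are studied rigorously for even, single-humped Wadati potential functions of arbitrary width. There are exactly two depression waves below a critical velocity, one at it, and none above it. The critical velocity is positive precisely when the density exceeds the square of the largest Zakharov–Shabat eigenvalue. For each negative subsonic velocity there is exactly one elevation wave. For potentials of width $1/\epsilon$, the hydraulic phase diagram is justified, and the critical velocity is shown to exceed its hydraulic value by a term of order $\epsilon^{4/3}$, whose coefficient is determined. Heteroclinic solutions of both known types are also constructed.

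## I. Introduction

Media with balanced gain and loss can carry continuous families of stationary waves, much as conservative media do [2]. A basic model is the nonlinear Schrödinger (NLS) equation with a potential of the form introduced by Wadati [3],
$$
i\psi_t=-\tfrac12\psi_{xx}+\tfrac12\left(-w^2+iw'\right)\psi+|\psi|^2\psi . \tag{1}
$$
Throughout, $w$ belongs to the class considered in [1]:

1. $w$ is real, even and $C^1$, with $w(0)=1$;
2. $|w(x)|\le Ce^{-\alpha|x|}$ for some $\alpha>0$;
3. $w'(x)\neq0$ for $x\ne0$.

Equation (1) has constant intensity (CI) waves [4], and its stationary form has a first integral [5]. Barashenkov, Zezyulin and Konotop [6] used this integral to design particular potentials with exact solutions on a nonzero background.

Chandramouli, Sprenger and Hoefer [1] studied steady solutions that approach plane waves of density $\rho_0$ and velocity $u_0$. They derived a phase diagram in the dispersionless, or hydraulic, approximation. With dispersion, they used formal expansions and computations for $\operatorname{sech}$-type potentials. These gave depression waves for $0<u_0<d(\rho_0)$ and $\rho_0>\rho_*$, elevation waves, and two types of kinks. The boundary $d$ was located by the failure of numerical continuation. Homoclinic solutions with $u_0<0$ were left open.

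For a real potential, Hakim [7] found two branches meeting at a critical velocity, exactly for a point obstacle and formally for weak or wide ones. A formal correction of order $(\text{width})^{-4/3}$ is known in that setting [7,8]. Mariş [9] and, recently, Arcoya, López-Martínez and Martínez-Teruel [10] gave sufficient conditions for at least two solutions. Nonexistence near the sound speed is also proved in [10]. These results leave a gap between existence and nonexistence, and they rest on the action functional of the conservative problem.

Here we prove a sharp threshold and an exact count for (1), for every $w$ in the class. The key observation is that the density *gradient* solves a convex, order-preserving integral equation on a half line. The counting strategy follows work on convex boundary value problems by Crandall and Rabinowitz, Amann, and Korman, Li and Ouyang [11–13].

Section II sets up the steady problem. Section III treats homoclinic solutions (Theorems 1–3) and Sec. IV heteroclinic ones (Theorems 4 and 5). Section V concludes. The appendices contain the hydraulic analysis and a shooting argument.

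## II. Steady solutions

Let $\psi=\Phi(x)e^{i\mu t}$ have density $\rho=|\Phi|^2$, velocity $u=(\arg\Phi)'$ and shifted momentum $m=\rho(u-w)$. As in [1],
$$
\rho''=2\dot F(\rho)+4wm,\qquad m'=-w\rho',\qquad \tfrac14\rho'^2+m^2=F(\rho):=\rho^3+2\mu\rho^2+2A\rho . \tag{2}
$$
A dot denotes differentiation in the density variable. The third relation is preserved by the first two. A far-field state $(\rho_0,u_0)$ fixes
$$
\mu=-\rho_0-\tfrac12u_0^2,\qquad A=\rho_0u_0^2+\tfrac12\rho_0^2 . \tag{3}
$$
Every solution of (2) gives a solution of (1), even if $\rho$ has zeros. Indeed, the stationary equation is $\Phi'=iw\Phi+\chi$, $\chi'=-iw\chi+2(\mu+|\Phi|^2)\Phi$, and it reproduces (2) with $\bar\Phi\chi=\rho'/2+im$.

Set $\rho_M=C(1+|\mu|+\sqrt A)$ with $C$ a large absolute constant. For $\rho\ge\rho_M$ we have $\rho''\ge2\dot F-4\sqrt F\ge\rho^2$. A solution therefore blows up to the right exactly when it reaches $\rho>\rho_M$ with $\rho'>0$. Every solution defined on $\mathbb R$ satisfies
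$$
0\le\rho\le\rho_M , \tag{4}
$$
and then (2) bounds $\rho'$, $\rho''$ and $m$.

To treat both polarities together, take $\sigma=\pm1$ and put
$$
R=\sigma(\rho_0-\rho),\quad n=\sigma m,\quad a=\sigma\rho_0u_0,\quad k=\rho_0-u_0^2 .
$$
Then (2) becomes
$$
R''=2\dot Q(R)-4wn,\qquad n'=wR',\qquad \tfrac14R'^2+n^2=Q(R):=a^2+kR^2-\sigma R^3 . \tag{5}
$$
For fixed $\sigma$, subsonic states correspond one-to-one to pairs $k>0$, $a\in\mathbb R$.

Where $G:=\sqrt Q$ is positive, we may write $n=G\cos\phi$ and
$$
R'=2G\sin\phi,\qquad \phi'=2\dot G\cos\phi-2w . \tag{6}
$$
A similar polar form appears in [6].

### A. Hydraulic regime

Let $\sigma=1$ and $u_0>0$. The hydraulic approximation is $n=G(R)$, $\dot G(R)=w$, so it is governed by the inflection points of $G$.

Suppose $G$ has an inflection at $R=s$ with tangent line $H+\lambda R$, where $\lambda>0$. Then $Q-(H+\lambda R)^2=(s-R)^3$. Comparing coefficients gives
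$$
s=\frac{k-\lambda^2}{3},\quad G(s)=\frac{k^2-\lambda^4}{6\lambda},\quad 108a^2=\Theta(\lambda^2),\qquad \Theta(t):=\frac{(k-t)^3(3k+t)}{t}. \tag{7}
$$
Since $\Theta'(t)=-3(k^2-t^2)^2/t^2$, the function $\Theta$ is strictly decreasing on $t>0$. Define
$$
K=\Theta(1)-108a^2=(k-1)^3(3k+1)-108a^2 .
$$
This is the discriminant factor $K(0)$ of [1], rearranged.

We have $Q=(\rho_0-R)(R^2+u_0^2R+\rho_0u_0^2)$. If $u_0<2\sqrt{\rho_0}$, then $G>0$ on $(-\infty,\rho_0)$ and $\dot G\to-\infty$ at both ends. By (7),
$$
\Lambda:=\max\dot G\quad\text{satisfies}\quad\operatorname{sgn}(\Lambda-1)=\operatorname{sgn}K . \tag{8}
$$
(When $k=0$ we have $\Lambda=0$ and $K<0$. Otherwise $\Lambda>0$.)

For $\rho_0>1$, $K$ has exactly one positive subsonic zero $u_h(\rho_0)$, denoted $\sqrt{f_3(\rho_0)}$ in [1]. We call the set $\{0<u_0<2\sqrt{\rho_0},\ K<0\}$ the *transcritical window*.

## III. Homoclinic solutions

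A *pulse* is a solution of (5) with $(R,R',n)\to(0,0,a)$ as $|x|\to\infty$, such that $R'>0$ to the left of some point and $R'<0$ to its right. Pulses with $\sigma=1$ are *depression waves*, and those with $\sigma=-1$ are *elevation waves*. These terms thus always refer to single-humped profiles. We take $a\ge0$, so that $n>a\ge 0$ on a pulse.

**Lemma 1.** Every pulse is even.

*Proof.* Let $x_-(R)<x_+(R)$ be the two inverse branches and let $n_\pm=n(x_\pm)$. Then
$$
\dot n_\pm=w(x_\pm),\qquad \dot x_\pm=\mp\tfrac12\,(Q-n_\pm^2)^{-1/2}. \tag{9}
$$
Suppose the maximum lies at $x_0>0$, and lower $R$ from its maximal value. While $x_++x_->0$ we have $w(x_+)<w(x_-)$, so $n_+-n_-$ grows from zero. By (9), $x_++x_-$ then grows too. This persists down to $R=0$ and contradicts $n_\pm\to a$. Reflection excludes $x_0<0$. Hence $R'(0)=0$, and evenness follows from uniqueness for the initial value problem. ∎

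Let $k>0$ and $I=(-\infty,0]$. On $L^1(I)$, with norm $\|\cdot\|$, define
$$
Jy=\int_{-\infty}^xy,\qquad \mathcal Ny=4w^2y+4w'J(wy).
$$
For bounded $p\ge0$, let $\mathcal G_p=(-\partial_x^2+4k+p)^{-1}$ with a Dirichlet condition at $0$, and write $\mathcal G=\mathcal G_0$. The kernel of $\mathcal G_p$ is positive and strictly decreasing in $k$ and $p$, and $\|\mathcal G\|\le1/(4k)$.

Differentiating (5) shows that $y=R'$ satisfies
$$
y=\mathcal G\left(4aw'+\mathcal Ny+12\sigma\,yJy\right). \tag{10}
$$
Conversely, a solution of (10) gives a solution $R=Jy$, $n=a+J(wy)$ of (5), which extends evenly. If $y\ge0$ and $y\neq0$, then $y>0$ on $x<0$. For $\sigma=-1$ this follows by writing $y=\mathcal G_{12R}(4aw'+\mathcal Ny)$. Pulses are therefore exactly the nonzero nonnegative solutions of (10).

**Lemma 2.** For $a\ge0$ bounded and $k$ in a compact subset of $(0,\infty)$, the nonnegative solutions of (10) form a precompact subset of $L^1(I)$.

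*Proof.* By (4) and the Arzelà–Ascoli theorem, it suffices to show that $R(x)\to0$ uniformly as $x\to-\infty$. Otherwise $R_j(x_j)=\delta$ with $x_j\to-\infty$, for some fixed small $\delta>0$. A subsequence of the translates converges to a nonconstant, monotone, bounded solution of $R''=2\dot Q(R)$. Its end states are distinct critical points of $Q$ with equal critical values, which is impossible for a cubic. ∎

### A. Linearized analysis

We use the Jentzsch–Krein–Rutman theorem [14]. Let $B$ be a compact operator on $L^1$ that maps nonzero nonnegative functions to positive ones. Then its spectral radius $\mathrm r(B)$ is positive and is a simple eigenvalue with a positive eigenfunction. The adjoint has a positive eigenfunction $\varphi\in L^\infty$ for this eigenvalue, so that
$$
\langle\varphi,Bf-f\rangle=(\mathrm r(B)-1)\langle\varphi,f\rangle . \tag{11}
$$

The theorem applies to $B=\mathcal G_p(\mathcal N+p_1+p_2J)$ when $p_1\ge0$ is continuous and vanishes at $-\infty$, and $0\le p_2\in L^1$. Positivity holds because $w'>0$ for $x<0$. For compactness, approximate the coefficients by compactly supported ones. The image of the unit ball is then bounded in $W^{1,1}$ and has uniformly small tails.

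Consider the Zakharov–Shabat problem
$$
v_1'=\kappa v_1+wv_2,\qquad v_2'=-wv_1-\kappa v_2 . \tag{12}
$$
Let $\rho_*$ be the square of the largest $\kappa>0$ for which (12) has a nonzero solution decaying at both ends. Put $\rho_*=0$ if there is no such $\kappa$.

**Lemma 3.** The number $\Gamma(k)=\mathrm r(\mathcal{GN})$ satisfies $\operatorname{sgn}(1-\Gamma(k))=\operatorname{sgn}(k-\rho_*)$.

*Proof.* The function $\Gamma$ is continuous, tends to $0$ as $k\to\infty$, and is strictly decreasing by (11). It therefore suffices to show that $1$ is an eigenvalue of $\mathcal{GN}$ exactly when $\kappa=\sqrt k$ is an eigenvalue of (12).

With $r=Jh$, the equation $h=\mathcal{GN}h$ means
$$
r''=4kr-4w\zeta,\qquad\zeta'=wr',\qquad (r,r',\zeta)(-\infty)=0,\qquad r'(0)=0 .
$$
The limiting system has exponents $0,\pm2\kappa$, and $w$ is integrable. By Levinson's theorem, the solutions vanishing at $-\infty$ form a line. This line is spanned by $r=v_1^2+v_2^2$, $\zeta=-2\kappa v_1v_2$, where $v$ solves (12) and decays at $-\infty$.

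Since $r'=2\kappa(v_1^2-v_2^2)$, the condition $r'(0)=0$ reads $v_1(0)=\pm v_2(0)$. By the symmetry $(v_1,v_2)(x)\mapsto(v_2,v_1)(-x)$, this holds exactly when $v$ also decays at $+\infty$. ∎

The derivative in $y$ of the right side of (10) is $T_yh=\mathcal G[\mathcal Nh+12\sigma(Rh+yJh)]$. We call $y$ *nondegenerate* if $1-T_y$ is invertible.

**Lemma 4.** Let $y$ be a pulse, and let $h\ne0$ satisfy $h=T_yh+ce^{2\sqrt k\,x}$ for some $c\in\mathbb R$. Then $r=Jh$ has no zero in $I$.

*Proof.* With $\zeta=J(wh)$ we have $r''=2\ddot Q(R)r-4w\zeta$ and $\zeta'=wr'$. The quantity $\frac12yr'+2n\zeta-\dot Q(R)r$ is constant and vanishes at $-\infty$. Substituting $\dot Q=y'/2+2wn$ gives
$$
yr'-y'r=4n\Omega,\qquad \Omega:=wr-\zeta,\qquad\Omega'=w'r .
$$
Suppose $r$ has a zero. It is simple, since otherwise $\zeta$ also vanishes there and $r\equiv0$. After a change of sign, $r>0$ on a nodal interval $(x_0,x_1)$ with $-\infty\le x_0<x_1\le0$ and $r(x_1)=0$. The identity gives $\Omega(x_0)\ge0\ge\Omega(x_1)$. But $\Omega'>0$ on this interval. ∎

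### B. Barriers

A *barrier* is a function $\bar R\in C^2(\mathbb R)$, not necessarily even, with
$$
\bar R>0,\qquad \bar R'^2<4Q(\bar R),\qquad \bar R''\le2\dot Q(\bar R)-4w\sqrt{Q(\bar R)-\bar R'^2/4}. \tag{13}
$$

**Lemma 5.** Let $a>0$ and $k\ge0$. If a barrier $\bar R$ exists, there is a pulse $R\le\bar R$.

The proof is in Appendix B.

### C. Depression waves

**Theorem 1.** There is a continuous function $d(\rho_0)$, with
$$
d=0\ \text{ for }\rho_0\le\rho_*,\qquad 0<d<\sqrt{\rho_0-\rho_*}\ \text{ for }\rho_0>\rho_*,
$$
such that the following hold for $u_0>0$.

(a) There are exactly two depression waves if $u_0<d(\rho_0)$, exactly one if $u_0=d(\rho_0)$, and none if $u_0>d(\rho_0)$. The two waves are pointwise ordered.

(b) If $d(\rho_0)<u_0<\sqrt{\rho_0}$, then (2)–(3) has no solution on $\mathbb R$ with $m>0$ everywhere, whatever its shape or far-field behavior.

(c) Replacing $w$ by a potential function $\tilde w\le w$ of the same class does not decrease $d$.

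*Proof.* Here $\sigma=1$ and $a>0$. If $k\le0$, a pulse would have $R''<0$ everywhere, which is impossible. So fix $k>0$ and vary $a$. Put $B_y=\mathcal G(\mathcal N+12R)$. For a pulse, $y-B_yy=4a\mathcal Gw'>0$, so $\mathrm r(B_y)<1$ by (11).

*Step 1: the existence interval.* A pulse satisfies $y>\mathcal{GN}y$, so $k>\rho_*$ by Lemma 3. Conversely, let $k>\rho_*$. For small $a$, the map
$$
y\mapsto(1-\mathcal{GN})^{-1}\mathcal G(4aw'+12yJy) \tag{14}
$$
is a contraction on the nonnegative part of a fixed small ball, so a pulse exists.

The right side of (10) increases with $a$ and with $y\ge0$. Suppose a pulse $\tilde y$ exists at some $\tilde a\ge a$. Iterating (10) from $0$ then gives a pulse $y_{\min}(a)$ that lies below every such $\tilde y$.

Next, $R''\le2k^2/3-4aw$ and $0<R\le\rho_0\le k+a^{2/3}$. Integrating twice from $0$ to $L\ge1$ gives
$$
4a\,w(1)(L-1)\le k+a^{2/3}+k^2L^2/3 . \tag{15}
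$$
Thus $a$ is bounded. By Lemma 2, pulses exist exactly for $a$ in an interval $(0,a_*(k)]$.

*Step 2: positivity persists.* Let $\tilde y$ solve (10), with $\tilde y$ and its parameters close to those of a pulse $y$. Write $\tilde y^\pm$ and $\tilde R^\pm$ for positive and negative parts. Then
$$
\tilde y^-\le\mathcal G(\mathcal N+12\tilde R^+)\tilde y^-+12\,\mathcal G(\tilde R^-\tilde y^+).
$$
The first operator is positive and close to $B_y$, so $\|\tilde y^-\|\le C\int\tilde R^-\tilde y^+$. Since $\tilde R(0)>0$, we have $\int\tilde R^-\tilde y=0$. Therefore
$$
\int\tilde R^-\tilde y^+=\int\tilde R^-\tilde y^-\le\|\tilde y^-\|^2 .
$$
As $\|\tilde y^-\|$ is small, it is zero. So $\tilde y$ is a pulse.

*Step 3: degenerate pulses.* Suppose $h=T_yh$ with $h\ne0$. By Lemma 4 we may assume $Jh>0$. Then
$$
h=12(1-B_y)^{-1}\mathcal G(yJh)>0 ,
$$
so $\mathrm r(T_y)=1$. Let $\varphi>0$ be the adjoint eigenfunction. For any solution $y+f$ of (10) with parameter $\tilde a$, subtracting the two equations and pairing with $\varphi$ gives
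$$
(\tilde a-a)\langle\varphi,\mathcal Gw'\rangle=-3\langle\varphi,\mathcal G(fJf)\rangle . \tag{16}
$$
If $f\ne0$ has one sign, the right side is negative. Taking $y+f=y_{\min}(a)$ shows that $y=y_{\min}(a)$. Any pulse with $\tilde a\ge a$ then has $f\ge0$, and (16) forces $f=0$ and $\tilde a=a$. A degenerate pulse can thus occur only at $a_*$, and it is then the only pulse there.

*Step 4: counting.* A pulse $y_*$ at $a_*$ is degenerate. Otherwise the implicit function theorem and Step 2 would continue it past $a_*$. So it is unique.

The kernel of $1-T_{y_*}$ is spanned by $h>0$, and $\mathcal Gw'$ is not in its range. Hence the nearby solutions form one smooth curve $y=y_*+th+O(t^2)$, and they are pulses by Step 2. By (16), $a=a_*-ct^2+O(t^3)$ with $c>0$. Together with Lemma 2, this gives exactly two pulses for $a$ slightly below $a_*$.

On $(0,a_*)$ all pulses are nondegenerate. By Lemma 2 and Step 2 their number is locally constant, so it is always two. One of them is $y_{\min}$, which gives the ordering.

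*Step 5: the function $d$.* Put $a_*(k)=0$ for $k\le\rho_*$. Since $\mathcal G$ decreases with $k$, the iteration in Step 1 shows that $a_*$ is nondecreasing. It is lower semicontinuous because nondegenerate pulses persist. It is upper semicontinuous for $k>0$ by Lemma 2, and at $k=0$ by (15) with $L$ large.

Hence $\rho_0u_0-a_*(\rho_0-u_0^2)$ is continuous, and strictly increasing in $u_0\ge0$. Its unique zero $d(\rho_0)$ has the stated properties. This proves (a).

For (b), such a solution is bounded by (4). It has $R''<0$ wherever $R\le0$, so boundedness forces $R>0$. It is then a barrier, and Lemma 5 contradicts (a). For (c), a pulse for $w$ is a barrier for $\tilde w$. ∎

### D. Elevation waves and zero velocity

**Theorem 2.**

(a) For every $\rho_0>0$ and $-\sqrt{\rho_0}\le u_0<0$, there is exactly one elevation wave.

(b) For $u_0=0$ and $\rho_0\ne\rho_*$, there is exactly one pulse, and it is nondegenerate. It is a depression wave if $\rho_0>\rho_*$ and an elevation wave if $\rho_0<\rho_*$. There is no pulse if $u_0=0$ and $\rho_0=\rho_*$.

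*Proof.* (a) Here $\sigma=-1$. Since $\dot G\to\infty$ as $R\to\infty$, a large constant is a barrier. Lemma 5 gives existence.

For uniqueness we use the standard argument for convex-concave Hamiltonians [15]. The function $G=|(a,\sqrt k R,R^{3/2})|$ is strictly convex for $R>0$. Thus $\mathcal H=G\cos\phi$ is strictly convex in $R>0$ and strictly concave in $\phi$, for $|\phi|<\pi/2$. Let $[\,\cdot\,]$ denote the difference between two pulses. By (6) and the four tangent-line inequalities,
$$
\tfrac12\big([R][\phi]\big)'=[R][\mathcal H_R]-[\phi][\mathcal H_\phi]\ge0 ,
$$
with equality only where the pulses agree. Since $[R][\phi]\to0$ at both ends, the pulses coincide. This argument also covers $a=0$.

(b) Now $a=0$ and $k=\rho_0$. A pulse satisfies $y-\mathcal{GN}y=12\sigma\mathcal G(Ry)$. By (11) and Lemma 3, $\sigma=\operatorname{sgn}(k-\rho_*)$.

*Existence.* Let $a\downarrow0$ at fixed $k$ and apply Lemma 2. We must keep the limit away from zero. If $k>\rho_*$, one of the two depression waves stays outside the ball used in (14). If $k<\rho_*$, the elevation wave satisfies $y>\mathcal G_{12R(0)}\mathcal Ny$. Lemma 3 then gives $3R(0)>\rho_*-k$.

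*Uniqueness for $\sigma=1$.* Suppose two pulses have $R_1(0)<R_2(0)$, and let $x_i(R)$, $n_i(R)$ be their left branches. By (9), $D=(x_1-x_2)(n_1-n_2)$ is nondecreasing in $R$, and the derivative of $(n_1-n_2)^2$ has the sign of $D$. Since $n_1-n_2\to0$ as $R\to0$, $D$ is never negative.

At $R=R_1(0)$ we have $n_1>n_2$. Therefore $n_1-n_2$ is nonnegative and nondecreasing, so $x_1\ge x_2$ and $R_1\le R_2$. It follows that $B_{y_2}y_1>y_1$ while $B_{y_2}y_2=y_2$, contradicting (11).

*Nondegeneracy.* For $\sigma=1$, put $p=0$ and $B=B_y$. For $\sigma=-1$, put $p=12R$ and $B=\mathcal G_p\mathcal N$. In both cases $y=By$, so $\mathrm r(B)=1$. A nonzero kernel element would satisfy $h-Bh=12\sigma\mathcal G_p(yJh)$. By Lemma 4 the right side has one strict sign, contradicting (11). ∎

### E. Hydraulic regime

Define the universal constant
$$
\delta_*=\sup_{Y\in C_c^2(\mathbb R)}\ \inf_{\xi\in\mathbb R}\big(\xi^2-Y''(\xi)-Y(\xi)^2\big).
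$$
Appendix A shows that $0.95<\delta_*\le1.5$ and proves the next theorem.

**Theorem 3.** Let $w(x)=W(\epsilon x)$, with $W$ a fixed potential function of the class.

(a) If $\rho_0>1$, then $d(\rho_0)>u_h(\rho_0)$ for every $\epsilon>0$. For $0<u_0<u_h$, the shallower depression wave approaches the hydraulic profile uniformly as $\epsilon\to0$.

(b) Suppose $\rho_0>1$ and $W(X)=1-\nu X^2/2+o(X^2)$ with $\nu>0$. Put $k_h=\rho_0-u_h^2$. As $\epsilon\to0$,
$$
d(\rho_0)=u_h+\frac{\delta_*\,(2\nu)^{2/3}\,(k_h^2-1)^{5/3}}{16\,u_h\left[9\rho_0^2+k_h(k_h-1)^2\right]}\;\epsilon^{4/3}+o(\epsilon^{4/3}). \tag{17}
$$

(c) Let $(\rho_0,u_0)$ lie in the transcritical window. For small $\epsilon$, no steady solution on $\mathbb R$ tends to this state, even at only one end.

(d) Let $u_0>\sqrt{\rho_0}$, with $K>0$ or $u_0>2\sqrt{\rho_0}$. Suppose $W\in C^2$ and $W''\in L^1$. For small $\epsilon$, there is an even solution within $O(\epsilon)$ of the hydraulic elevation profile, uniformly on $\mathbb R$.

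The solution in (d) may have oscillatory tails, like the generalized elevation waves of [1].

### F. Summary of homoclinic solutions

| Far field | Solutions |
|---|---|
| $-\sqrt{\rho_0}\le u_0<0$ | exactly one elevation wave |
| $u_0=0$, $\rho_0<\rho_*$ | exactly one elevation wave |
| $u_0=0$, $\rho_0>\rho_*$ | exactly one depression wave |
| $0<u_0<d(\rho_0)$ | exactly two depression waves |
| $0<u_0=d(\rho_0)$ | exactly one depression wave |
| $u_0>d(\rho_0)$ | no depression wave |

Klaus and Shaw [16] showed that, for $w\ge0$, problem (12) has an eigenvalue $\kappa>0$ exactly when $\int w>\pi/2$. This is therefore the condition for $\rho_*>0$.

For $w=\operatorname{sech}\epsilon x$ with $\epsilon<2$, the function $r=\operatorname{sech}^{2/\epsilon-1}(\epsilon x)$ solves the problem in Lemma 3 with $\kappa=1-\epsilon/2$, and $r'>0$ on $x<0$. Hence
$$
\rho_*=(1-\epsilon/2)^2\quad(\epsilon<2),\qquad\rho_*=0\quad(\epsilon\ge2).
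$$
This formula contains both the value $1/4$ found in [1] at $\epsilon=1$ and the hydraulic value $1$.

For $w=\operatorname{sech}^jx$, Theorem 1(c) shows that $\rho_*$ is nonincreasing in $j$, in line with the computations in [1]. Since $\int\operatorname{sech}^3x\,dx=\pi/2$, it vanishes exactly for $j\ge3$.

The exact solutions in [6] provide a check. For $w=\operatorname{sech}\epsilon x$, $\rho_0=\epsilon^2$ and $u_0=0$, they read $\rho=\epsilon^2-(\epsilon^2-\frac49)\operatorname{sech}^2\epsilon x$. Their polarity changes at $\epsilon=2/3$, which is where $\rho_0=\rho_*$.

## IV. Heteroclinic solutions

In the terminology of [1], Type-I solutions have equal far-field densities and opposite velocities. Type-II solutions have different far-field densities.

### A. Type-I solutions

In [1], Type-I solutions were obtained formally near the CI wave at $\rho_0=1/4$, for $w=\operatorname{sech}x$, and then continued numerically. We show that at every density other than $\rho_*$ they bifurcate from the zero-velocity pulse.

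**Theorem 4.** Let $\rho_0\ne\rho_*$. For all sufficiently small $u_0\ne0$, there is a solution with $(\rho,u)\to(\rho_0,\pm u_0)$ as $x\to\mp\infty$. It tends to the pulse of Theorem 2(b) as $u_0\to0$.

*Proof.* Add $ce^{2\sqrt k\,x}$ to the right side of (10), so that $y(0)=c$. By nondegeneracy, this equation has a smooth family of solutions $R(x;k,a,c)$ on $I$, for $(k,a,c)$ near $(\rho_0,0,0)$. Lemma 4 gives $\partial_cR(0;\rho_0,0,0)\ne0$. The implicit function theorem therefore solves
$$
R(0;k,a,c)=R(0;k,-a,-c)
$$
for $c=c(k,a)$.

Use $R(x;k,a,c)$ for $x\le0$ and $R(-x;k,-a,-c)$ for $x\ge0$. Both $R$ and $R'$ match at $0$. The two halves have the same $Q$, so $n^2$ matches. Both have $n(0)>0$ by continuity, so $n$ matches. Finally, $n\to\pm a$ as $x\to\mp\infty$. ∎

### B. Type-II solutions

**Theorem 5.** For every $\Delta>0$ there is a heteroclinic solution with
$$
\rho_+-\rho_-=\Delta,\qquad\sqrt{\rho_-}<u_-\le2\sqrt{\rho_-},\qquad|u_+|<\sqrt{\rho_+}.
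$$
Reflection in $x$ gives the corresponding antikink.

*Proof.* Let $\kappa^2=3\Delta/2$. The states with $u_->0$ and $u_-^2-\rho_-=\kappa^2$ are parametrized by $q=\rho_-u_-\in(0,\infty)$. Put $S=\rho-\rho_-$ and $U(S)=\kappa^2S^2-S^3$. Then (2) becomes
$$
S''=-2\dot U(S)+4wm,\qquad m'=-wS',\qquad E:=\tfrac14S'^2+U(S)=q^2-m^2 .
$$
The local maximum of $U$ is $E_s=U(\Delta)$.

For $w=0$, the linearization at $(S,S',m)=(0,0,q)$ has a bounded fundamental matrix. Contraction on a half line therefore gives a unique solution that is $O(e^{\alpha x})$-close to this state as $x\to-\infty$. It depends continuously on $q$. By the criterion preceding (4), the set of $q$ for which it blows up is open.

If $q^2<E_s$, then $S$ cannot reach $\Delta$, so the solution is global.

Suppose instead that $q$ is large and the solution is global. Then (4) gives $|S|\le Cq^{2/3}$. From $m+wS=q+\int_{-\infty}^xw'S$ we obtain $m\ge q/2$. Hence $S''\ge2w(1)q-2\kappa^4/3$ on $[-1,1]$, which contradicts the bound on $S$.

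There is thus a largest value $q_*$ with a global solution. Along it $|m'|\le Cw$, so $m$ converges and $E\to E_\infty$ as $x\to\infty$. Its limit set consists of bounded orbits of $S''=-2\dot U(S)$. These have $S\le\Delta$ and $E_\infty\le E_s$.

Fix one $\rho_M>\rho_-+\Delta$ that is valid for all $q$ near $q_*$. For $q>q_*$, let $\tau(q)$ be the first point where $\rho=\rho_M+1$. This crossing is transversal, so $\tau$ is continuous, and $\tau\to\infty$ as $q\downarrow q_*$. Up to $\tau$ we have $|E'|\le Cw$. Taking $X$ large and then $q-q_*$ small makes $|E-E_\infty|$ arbitrarily small on $[X,\tau(q)]$.

If $E_\infty<E_s$, then $S(X)<\Delta$, and these solutions cannot cross $S=\Delta$. This contradicts their blow-up. Hence $E_\infty=E_s>0$.

It follows that all zeros of $S$ in $[X,\tau(q)]$ are simple. Choose $X$ so that $S(X)\ne0$ at $q_*$. The number of zeros is then finite and locally constant for $q$ just above $q_*$, hence constant. Since simple zeros persist, the solution at $q_*$ has only finitely many zeros beyond $X$.

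The bounded orbits of energy $E_s$ are the equilibrium $S=\Delta$ and the soliton $\Delta-\kappa^2\operatorname{sech}^2\kappa x$. The soliton changes sign, so it is not in the limit set. Thus $S\to\Delta$.

The end state is subsonic because $\rho_+-u_+^2=\ddot F(\rho_+)/2=\kappa^2$. The bound $u_-\le2\sqrt{\rho_-}$ follows from $q_*^2\ge E_s$ and the identity
$$
27\rho^2u^2+4(\rho-u^2)^3=(4\rho-u^2)(\rho+2u^2)^2 . \tag{18}
$$
∎

## V. Discussion and conclusions

For every potential function in the class, the existence region for depression waves has the form observed numerically in [1]. Its boundary is a fold at which exactly two waves merge, and its intercept is the square of a Zakharov–Shabat eigenvalue. Hydraulic theory always underestimates this boundary, but it describes all three open regions of its phase diagram correctly as the potential widens. Flow in the opposite direction has no subsonic critical velocity, since a unique elevation wave persists up to the sound speed.

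Several questions are not settled here. We have not classified multi-humped solutions, depression waves with $u_0<0$, or the subsonic elevation waves with $u_0>0$ computed in [1]. The Type-I result is local in velocity, and Theorem 5 does not assert uniqueness. Dynamical stability is also open. The conservative case [7] suggests that the deeper depression wave is unstable.

## Appendix A: Analysis of the hydraulic limit

Throughout, $\sigma=1$. Put $\Psi(R,u_0)=2\dot Q-4G=4G(\dot G-1)$. The last inequality in (13) holds whenever
$$
\bar R''\le\Psi(\bar R,u_0)+4(1-w)G(\bar R). \tag{A1}
$$
For $\rho_0>1$, let $s=(k_h-1)/3$ and $g=(k_h^2-1)/6$. By (7) and (8), $\Psi(\cdot,u_h)$ is negative except at $R=s$, where $G=g$. Put $z=R-s$. The tangent-line identity preceding (7), together with differentiation in $u_0$, gives
$$
\Psi(R,u_h)=-6z^2+O(z^3),\qquad\beta:=-\partial_{u_0}\Psi(s,u_h)=\frac{4u_h(\rho_0^2+k_hs^2)}{g}. \tag{A2}
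$$

**Proof of Theorem 3(a).** Take $\bar R=s+\theta\cos x$ with $\theta>0$ small. Inequality (A1) follows from
$$
\theta\cos x+4(1-w)G\ge C(\theta^2+|u_0-u_h|).
$$
This holds for $u_0$ slightly above $u_h$: use the first term on $|x|\le1$ and the second on $|x|\ge1$. Lemma 5 gives $d>u_h$.

Now let $0<u_0<u_h$. By (7), $\dot G$ increases strictly from $\dot G(0)=0$ to $\Lambda>1$. The point $\bar R$ on this branch where $\dot G=1$ is a constant barrier, so the shallower wave takes values in $[0,\bar R]$.

As $\epsilon\to0$, any limit of its translates solves (5) with a constant $w=\lambda$ and $n\ge a$. Evaluating (5) along maximizing and minimizing sequences gives $\dot G(\sup R)\le\lambda\le\dot G(\inf R)$. The limit is therefore the constant with $\dot G=\lambda$. This proves uniform convergence. ∎

**Proof of Theorem 3(b).** Fix $\delta>0$ and set
$$
\ell^6=12g\nu\epsilon^2,\qquad\xi=\ell x,\qquad u_0=u_h+\frac{\delta\ell^4}{6\beta}.
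$$
For $z=\ell^2Y/6$, (A2) gives
$$
\Psi+4(1-w)G=\tfrac16\ell^4\left(\xi^2-Y^2-\delta+o(1)\right), \tag{A3}
$$
uniformly for bounded $Y$ and $\xi$. Formula (17) says that the threshold value of $\delta$ tends to $\delta_*$.

*Lower bound.* If $\delta<\delta_*$, choose $Y$ supported in $(-L,L)$ with $\inf(\xi^2-Y''-Y^2)>\delta$. By (A3), $\bar R=s+\ell^2Y(\ell x)/6$ satisfies (A1) on $|\xi|\le L$ for small $\epsilon$. Beyond that interval $\bar R$ is constant and $w$ is smaller, so (A1) persists. Lemma 5 gives a depression wave.

*Upper bound.* Suppose depression waves exist for this $\delta$ along a sequence $\epsilon\to0$. Since $n\ge a$, we have $0\le R\le k$ and $G-n\le R'^2/(8a)$. Hence $Z=a(1-e^{-z/a})$ satisfies
$$
Z_{xx}\le e^{-z/a}\left[\Psi+4(1-w)G\right]. \tag{A4}
$$
On $[0,k_h]$ we have $\Psi(R,u_h)\le-cz^2$, and $|Z|$ is comparable to $|z|$. Also $1-W(X)\le CX^2$. Thus $Y(\xi)=6Z/\ell^2$ obeys
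$$
Y''\le-cY^2+C(1+\xi^2)\quad\text{on }\mathbb R ,
$$
with constants independent of $\epsilon$.

Test this inequality with the fourth power of a bump function centered at $\xi_0$. The Cauchy–Schwarz inequality gives $\int_{\xi_0-4}^{\xi_0+4}Y^2\le C(1+\xi_0^2)$. By the mean value theorem, this interval contains a point on each side of $\xi_0$ where $|Y'|\le C(1+|\xi_0|)$. The upper bound on $Y''$ then yields
$$
|Y|+|Y'|\le C(1+\xi^2).
$$
Now (A3) and (A4) give $Y''+Y^2\le\xi^2-\delta+o(1)$ on bounded intervals.

Let $0<\theta<1$. Let $\chi$ be a smooth cutoff equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. The function $\tilde Y=\theta\chi(\xi/L)Y$ satisfies
$$
\tilde Y''+\tilde Y^2\le\theta\chi(\xi/L)\big(\xi^2-\delta+o(1)\big)+CL\,\mathbf 1_{L\le|\xi|\le2L}\le\xi^2-\theta\delta+o(1)
$$
on $\mathbb R$, once $L$ is fixed large. Therefore $\theta\delta\le\delta_*$. Letting $\theta\to1$ completes the proof. ∎

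**Bounds on $\delta_*$.** Take $Y=1-t$ with $t=\sqrt{1+\xi^2}$. Then
$$
\xi^2-Y''-Y^2=2t-2+t^{-3}\ge\tfrac83\left(\tfrac32\right)^{1/4}-2>0.95 ,
$$
and the cutoff above gives $\delta_*>0.95$. For the upper bound, average against the standard Gaussian density $\gamma$:
$$
\int(\xi^2-Y''-Y^2)\gamma=1-\int\big[(\xi^2-1)Y+Y^2\big]\gamma\le1+\tfrac14\int(\xi^2-1)^2\gamma=\tfrac32 .
$$

**Proof of Theorem 3(c).** Put $H=n-wR$, so that $H'=-w'R$. Let $P_{\lambda,H}(R)=Q(R)-(H+\lambda R)^2$. Then $R'^2=4P_{w,H}(R)$ and $R''=2\dot P_{w,H}(R)$. By (4), global solutions satisfy $|R|,|H|\le C$.

Let $\mathcal B$ be the compact set of $(\lambda,H)\in[0,1]\times[-C,C]$ for which $P_{\lambda,H}$ has three real roots $R_1\le R_2\le R_3$. With constant coefficients, a bounded solution on $\mathbb R$ requires $(\lambda,H)\in\mathcal B$. Indeed, its supremum and infimum are roots, and they form a double root if they coincide. Taking limits of translates, we see that the path $(w(x),H(x))$ of any global solution stays within $o(1)$ of $\mathcal B$ as $\epsilon\to0$.

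The continuous function $H+\lambda R_2$ does not vanish on $\mathcal B$. To see this, note that all roots are at most $\rho_0$, which is the only real zero of $Q$. Vanishing would force $R_2=R_3=\rho_0$ and hence $\dot Q(\rho_0)=0$, which is false. The sign of this function therefore splits $\mathcal B$ into disjoint compact sets $\mathcal B_\pm$.

On $\mathcal B_+$, the function $G-H-\lambda R$ vanishes at $R_2$ and $R_3$, doubly if they coincide. Rolle's theorem and (8) give $\lambda\le\Lambda<1$.

The far-field state corresponds to $(0,a)$. There $P=R^2(k-R)$, so this point lies in $\mathcal B_+$. By continuity the whole path stays near $\mathcal B_+$. This contradicts $w(0)=1$. ∎

**Proof of Theorem 3(d).** Here $\dot G(0)=0$ and $\ddot G(0)=k/a<0$. Let $(R_1,0]$ be the maximal interval on which $G>0$ and $\ddot G<0$. It is bounded, by concavity. Suppose $\lambda=\dot G(R_1^+)\le1$. There are two cases.

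- If $G(R_1)>0$, then (7) gives $108a^2=\Theta(\lambda^2)$ with $\lambda^2<|k|$.
- If $G(R_1)=0$, then $R_1=2k/3$ is a double zero of $Q$. The same relation holds with $\lambda^2=|k|$.

In both cases $K\le0$ and $108a^2\ge\Theta(|k|)=16|k|^3$. By (18), $u_0\le2\sqrt{\rho_0}$, contrary to the hypothesis. So $\dot G(R_c)=\lambda$ has a smooth solution $R_c(\lambda)$ on $[0,1]$, with $\ddot G(R_c)<0$. The hydraulic profile is $R_c(w)$.

Solve (6) with $R(0)=R_c(1)$ and $\phi(0)=0$. Put $z=R-R_c(w)$ and
$$
\mathcal E=G(R_c(w))-G(R)\cos\phi+wz .
$$
For small $(z,\phi)$, $\mathcal E$ is comparable to $z^2+\phi^2$. Moreover, $\mathcal E'=w'z$ and $\phi'=2\ddot G(R_c)z+O(\mathcal E)$. Therefore
$$
\left(\mathcal E-\frac{w'\phi}{2\ddot G(R_c)}\right)'=O(|w'|\,\mathcal E)+O\big((|w''|+w'^2)\sqrt{\mathcal E}\big).
$$
We have $\sup|w'|+\int(|w''|+w'^2)=O(\epsilon)$. So $M(x)=\max_{[0,x]}\mathcal E$ satisfies $M\le C\epsilon^2+C\int_0^x|w'|M$ as long as it is small. Since $\int_0^\infty|w'|=1$, Gronwall's inequality gives $M=O(\epsilon^2)$ for all $x\ge0$. Even extension completes the proof. ∎

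## Appendix B: Proof of Lemma 5

For $0<b\le\bar R(0)$, let $(R,n)$ be the even solution of (5) with $R(0)=b$ and $n(0)=G(b)>0$. Its gradient $y=R'$ obeys
$$
y''=(2\ddot Q-4w^2)y-4w'n .
$$
Variation of constants gives the following fact.

(∗) If $y=y'=0$ and $n>0$ at some $x_0\ge0$, then $y>0$ at all nearby positive $x\ne x_0$.

Call $b$ *low* if there is a finite $t>0$ such that $R'<0$ on $(0,t]$, $\min(R(t),n(t))=0$, and $R<\bar R$ on $[-t,t]$. Small $b$ are low, since $R''(0)\to-4a$ as $b\to0$.

For low $b$, (∗) gives $R''(0)<0$, and both $R$ and $n$ have negative derivatives on $(0,t]$. So the set of low values is open. Let $b_*\le\bar R(0)$ be the first value that is not low.

Take $b_j\uparrow b_*$ with $t_j\to t\in(0,\infty]$. On $[0,t)$, the solution at $b_*$ has $R\ge0$, $n\ge0$ and $R'\le0$. Also $R\le\bar R$ on $(-t,t)$. A zero of $R'$ in $(0,t)$ would be double and would have $n=G>0$, contradicting (∗). Thus $R'<0$ and $R,n>0$ on $(0,t)$.

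Suppose $t<\infty$, so that $\min(R(t),n(t))=0$. We show that $b_*$ would then be low.

- *The slope at $t$ is negative.* If $n(t)=0$, then $R'(t)=-2G<0$. If $R(t)=R'(t)=0$, then $R''(t)=-4wa<0$, which contradicts $R>0$ before $t$.
- *There is no contact with $\bar R$ at $\pm t$.* Contact at $t$ would require $n(t)=0$ and $\bar R'(t)\le R'(t)=-2G$, against (13). The case $-t$ is symmetric.
- *There is no interior contact.* On $(-t,t)$, $R$ satisfies the last relation in (13) with equality, and its right side is locally Lipschitz. By the strong maximum principle, contact would give $R\equiv\bar R$ and hence contact at $t$.

This contradiction shows that $t=\infty$. Then $R$ decreases to a nonnegative zero of $\dot Q$. A positive zero occurs only for $\sigma=1$, at $2k/3$. In that case $R''<0$ on $(0,\infty)$, which is incompatible with convergence. Hence $R\to0$ and $n\to a$, and $R\le\bar R$ is a pulse. ∎
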